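\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title{Quenched limit theorems under rapid mixing of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

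\begin{abstract}
We determine how fast a random dynamical system must mix, to all orders, for the quenched central limit theorem to follow. Every superpolynomial speed suffices, and no other speed does. Only the random threshold of order two has to be integrable, and integrability at order four gives the weak invariance principle. More generally, it is enough that centred correlations of order $m$ decay like $\psi^{m/2}$ with $\psi$ summable, and summability is necessary. We also prove the quenched Poisson limit theorem under superpolynomial mixing, for fibre densities in $L\log L$. These results strengthen theorems of Auer, which require a stretched exponential speed.
\end{abstract}
\maketitle

\part{Results}

\section{Introduction}

Suppose that the correlation of $m$ observables, taken at $m$ different times, is small in terms of the least gap between these times. When this holds for every $m$, one speaks of quantitative mixing of all orders. It yields limit theorems without any Markov structure or spectral theory. From an exponential speed, Bj\"orklund and Gorodnik \cite{BG} derived the central limit theorem (CLT), and Dolgopyat, Fayad and Liu \cite{DFL} derived the Poisson limit theorem (PLT). See \cite{AL} for a recent use of the same hypothesis.

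Auer \cite{Au} extended both theorems to random dynamical systems with a stretched exponential speed. His estimate of order $m$ is imposed only on gaps that exceed a random threshold $N_m^*(\omega)$. His quenched CLT \cite[Theorem 4]{Au} further assumes that every $N_m^*$ is integrable, that the observables form a Banach algebra, and that composition with the fibre maps is uniformly bounded on this algebra. The last assumption is called (R). He points to the speed as a limitation, since slower speeds are allowed under mixing conditions of other types \cite{Ki,RSV}.

The restriction comes from the method. In \cite{BG,Au}, observables at nearby times are merged into one function. Its norm can be exponentially large, and the speed of mixing has to compensate. We never merge observables, and this leads to three improvements.

\textbf{(A) The speed.}
Any superpolynomial speed gives the quenched CLT (Corollary~\ref{cor}). The algebra and (R) are replaced by an ergodicity condition that they imply. For every speed that is not superpolynomial there is a counterexample (Example~\ref{circle}). The positive result follows from Theorem~\ref{clt}, in which centred correlations of order $m$ need only be $O(\psi^{m/2})$ with $\sum_n\psi(n)<\infty$. This too is sharp: it fails for every non-summable $\psi$ (Example~\ref{gauss}). To our knowledge, these sufficient conditions are new even for a single map.

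\textbf{(B) The thresholds.}
For the CLT, only $N_2^*$ has to be integrable. If $N_4^*$ is integrable as well, we obtain the quenched weak invariance principle (WIP). In particular, the hypotheses of \cite[Theorem 4]{Au} imply the WIP. The hypotheses of our general CLT alone do not (Example~\ref{menshov}).

\textbf{(C) Poisson statistics.}
In \cite[Theorem 10]{Au} the speed is stretched exponential, the maps are uniformly smooth, and the fibre densities are uniformly bounded and almost everywhere continuous. Theorem~\ref{plt} needs a superpolynomial speed and densities in $L\log L$. The maps need only be measurable for hitting times, and uniformly Lipschitz for return times.

\textbf{Methods.}
Sums over separated blocks are almost multiplicative: products of distinct block sums have small expectation. Limit theorems for such systems are classical; see \cite{Fu}. So is the link between elementary symmetric polynomials and Hermite polynomials that we use; see \cite{Te}. The main new step is Lemma~\ref{qv}. It uses the fact that, at each dyadic scale, products of two nearby block sums are again almost multiplicative. Discarding the times at which the random constants are large is an idea from the proof of the PLT in \cite{Au}, related to the inducing in \cite{Ki}. Our treatment of short returns starts from a covering argument of Saussol \cite{Sa}, and replaces the slow recurrence of \cite{DFL,Au}.

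\textbf{Future directions.}
Example~\ref{circle} uses a random environment and singular fibre measures. It therefore does not decide whether exponential mixing of a smooth measure implies the CLT, a question discussed in \cite{DDKN}. For the PLT, we show only that no fixed polynomial speed suffices in every class $C^\kappa$. We also do not know whether the Lipschitz assumption is needed for return times.

Sections~\ref{setsec} and~\ref{mixsec} contain the definitions, and Sections~\ref{cltsec}--\ref{exsec} the results. The limit theorems are proved in Sections~\ref{cltproof} and~\ref{pltproof}. Section~\ref{condsec} gives criteria for our hypotheses, and Section~\ref{exproof} constructs the examples.

\section{Setting and notation}\label{setsec}

The driving system $\sigma$ is an invertible ergodic measure-preserving map of a probability space $(\Omega,\P)$, with expectation $\E$. The maps $T_\omega$ act on a standard Borel space $M$, and $\mu_\omega$ are probability measures with $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. All objects are jointly measurable. Put
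\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega,\qquad \cS(x,\omega)=(T_\omega x,\sigma\omega).
\]
The map $\cS$ preserves $\d\nu=\d\mu_\omega\d\P$. The marginal of $\nu$ on $M$ is called $\mu$. Exceptional sets in $\Omega$ are taken to be $\sigma$-invariant.

A \emph{speed} is a non-increasing function $\psi:\N\to(0,\infty)$ tending to $0$. It is \emph{superpolynomial} if $n^\beta\psi(n)\to0$ for all $\beta$. For integers $0\le k_1<\dots<k_m$, the least gap is $g=g(\bk)=\min_j(k_{j+1}-k_j)$. We write $a\ll b$ for $a=O(b)$, and $\Rightarrow$ for convergence in law.

\section{Mixing of all orders}\label{mixsec}

Let $\B$ be a normed space of bounded functions on $M$. The following is Auer's definition, with a general speed.

\begin{definition}
The system is \emph{quenched mixing of order $m$} in $\B$, with speed $\psi$ and threshold $N^*:\Omega\to\N$, if for a.e.\ $\omega$
\begin{equation}\label{mix}
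\Big|\int\prod_{j=1}^m h_j\circ T_\omega^{k_j}\d\mu_\omega-\prod_{j=1}^m\int h_j\d\mu_{\sigma^{k_j}\omega}\Big|\le\psi(g(\bk))\prod_{j=1}^m\|h_j\|_\B
\end{equation}
whenever $h_j\in\B$ and $k_{j+1}-k_j\ge N^*(\sigma^{k_j}\omega)$ for $j<m$. It is \emph{quenched rapidly mixing of all orders} if, for all integers $m\ge2$ and $\beta\ge1$, this holds with speed $n^{-\beta}$ and some threshold $N^*_{m,\beta}$.
\end{definition}

Mixing of all orders with superpolynomial speeds implies rapid mixing, with thresholds larger by at most an additive constant.

For the CLT we need less, and only for one observable. Let $f(x,\omega)=f_\omega(x)$ be real, with $\int f_\omega\d\mu_\omega=0$ and $f_\omega\in L^p(\mu_\omega)$ for all $p<\infty$. No uniformity in $\omega$ is assumed. Write
\[
X_k=f\circ\cS^k,\qquad S_N=\sum_{k=0}^{N-1}X_k,\qquad c_n(\omega)=\int X_0X_n\d\mu_\omega .
\]
We use three conditions.

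(M$_\psi$) For each $m\ge2$ there is $C_m:\Omega\to[1,\infty)$ such that, for a.e.\ $\omega$ and all $0\le k_1<\dots<k_m$,
\[
\Big|\int X_{k_1}\cdots X_{k_m}\d\mu_\omega\Big|\le\psi(g(\bk))^{m/2}\prod_{j=1}^mC_m(\sigma^{k_j}\omega).
\]

(V) The function $\Gamma=\sum_{n\ge0}|c_n|$ belongs to $L^1(\P)$.

(E) The stationary sequence $(\sigma^k\omega,X_k)_{k\ge0}$ is ergodic under $\nu$.

The functions $C_m$ need not be integrable. Condition (E) holds if $\nu$ is ergodic. By Lemma~\ref{erg}, it follows from mixing of order two in a space dense in $L^2(\mu)$, and also from the hypotheses of \cite[Theorem 4]{Au}. Condition (M$_\psi$) also covers polynomial decay of transfer operators (Lemma~\ref{spec}).

\section{The Central Limit Theorem (CLT)}\label{cltsec}

Let $W_N\in C[0,1]$ be the polygonal path with $W_N(n/N)=S_n/\sqrt N$, and let $W$ be standard Brownian motion.

\begin{theorem}\label{clt}
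Assume (V), (E), and (M$_\psi$) for a summable speed $\psi$. Put $\Sigma^2=\E(c_0+2\sum_{n\ge1}c_n)$. Then, for a.e.\ $\omega$, we have $N^{-1}\int S_N^2\d\mu_\omega\to\Sigma^2$ and
\[
S_N/\sqrt N\Rightarrow\mathcal N(0,\Sigma^2)\quad\text{under }\mu_\omega .
\]
Moreover, the finite-dimensional distributions of $W_N$ under $\mu_\omega$ converge to those of $\Sigma W$.
\end{theorem}

\begin{theorem}\label{wip}
Assume in addition that $\|f_\omega\|_{L^4(\mu_\omega)}$ is bounded, and that either
\begin{itemize}
\item[(a)] $C_4$ is bounded, or
\item[(b)] there are constants $\beta>1$, $C>0$ and an integrable $w:\Omega\to[1,\infty)$ such that, for a.e.\ $\omega$,
\[
\Big|\int X_{k_1}X_{k_2}X_{k_3}X_{k_4}\d\mu_\omega\Big|\le Cg(\bk)^{-2\beta}\quad\text{whenever } g(\bk)\ge\max_jw(\sigma^{k_j}\omega).
\]
\end{itemize}
Then $W_N\Rightarrow\Sigma W$ in $C[0,1]$ under $\mu_\omega$, for a.e.\ $\omega$.
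\end{theorem}

When $\Omega$ is a point, (V) and (a) are automatic. So an ergodic centred stationary sequence with all moments satisfies the WIP as soon as its correlations of order $m$ are $O_m(\psi(g)^{m/2})$ for a summable speed $\psi$.

\begin{corollary}\label{cor}
Let the system be quenched rapidly mixing of all orders in $\B$, with arbitrary thresholds. Let $f_\omega$ be centred, with $\sup_\omega(\|f_\omega\|_\B+\|f_\omega\|_\infty)<\infty$, and assume (E).
\begin{itemize}
\item[(a)] If mixing of order two holds with a summable speed and an integrable threshold, then the conclusions of Theorem~\ref{clt} hold.
\item[(b)] If, moreover, mixing of order four holds with speed $n^{-2-\epsilon}$, for some $\epsilon>0$, and an integrable threshold, then the quenched WIP holds.
\end{itemize}
\end{corollary}

Integrability at order two cannot be omitted; see \cite[Example 12]{Au}, which is based on \cite[Appendix A]{DHS}.

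\section{The Poisson Limit Theorem (PLT)}\label{pltsec}

Here $M$ is a closed smooth Riemannian manifold of dimension $d\ge1$, and $\B=C^\kappa$ for some $\kappa>0$. We write $B_r=B_r(x^*)$ for the open ball. If $1\le n_1<n_2<\dots$ are the times at which $T_\omega^nx\in B_r$, put $\Phi_r=(n_1,n_2-n_1,\dots)$, with missing entries equal to $\infty$. Let $\Phi_{\rm Exp}$ be a sequence of independent exponential variables of mean one. Consider the following conditions.

(LOG) $\d\mu_\omega=\rho_\omega\d\vol$, with $\E\int\rho_\omega\log^+\rho_\omega\d\vol<\infty$.

(APER) For $\nu$-a.e.\ $(x,\omega)$, we have $T_\omega^nx\ne x$ for all $n\ge1$.

(LIP) The maps $T_\omega$ have a common Lipschitz constant.

\begin{theorem}\label{plt}
Let the system be quenched rapidly mixing of all orders in $C^\kappa$, with arbitrary thresholds, and assume (LOG) and (APER). Then, for $\nu$-a.e.\ $(x^*,\omega)$,
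\[
\mu(B_r)\Phi_r\Rightarrow\Phi_{\rm Exp}\quad\text{under }\mu_\omega,\text{ as }r\to0 .
\]
If (LIP) holds, the same is true under $\mu_\omega(\,\cdot\mid B_r)$.
\end{theorem}

\section{Examples}\label{exsec}

Horocycle flows show that polynomial mixing need not give the CLT \cite{FF}. The first example rules out every speed that is not superpolynomial. It also shows that exponential mixing up to a fixed order does not help. The construction is a variant of the $N$-tuplewise independent sequences of Pruss \cite{Pr} and Bradley and Pruss \cite{BP}.

\begin{example}\label{circle}
Let $m_0\ge2$, and let $\psi$ be a speed that is not superpolynomial. There are a map $T_\omega x=bx\bmod1$, measures $\mu_\omega$, and a centred $f\in C^\infty(\R/\Z)$ with these properties.
\begin{itemize}
\item In the algebra of Lipschitz functions, the system is quenched mixing of every order with speed $\max(\psi(n),e^{-n})$, and of every order $m\le m_0$ with speed $e^{-n}$.
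\item In the span of $1$ and $f$, it is quenched mixing of every order with speed $\psi$.
\item All these thresholds are constant, (E) holds, and $\int S_N^2\d\mu_\omega=N$.
\item For no $\omega$ does $S_N/\sqrt N$ converge to a normal law.
\end{itemize}
\end{example}

Condition (R) holds in the Lipschitz algebra. Hence a speed $\psi(n)\ge e^{-n}$ can replace the stretched exponential in \cite[Theorem 4]{Au} \emph{if and only if} it is superpolynomial.

\begin{example}\label{gauss}
For every speed with $\sum_n\psi(n)=\infty$, there is a system satisfying (E) and (M$_\psi$) with constant $C_m$, in which the $X_k$ are orthonormal under $\mu_\omega$ and the CLT fails for a.e.\ $\omega$.
\end{example}

The next example adapts Menshov's orthogonal systems with large maximal sums; see \cite{KS}.

\begin{example}\label{menshov}
There is a system satisfying the hypotheses of Theorem~\ref{clt} for which the WIP fails for a.e.\ $\omega$. Each norm $\|f_\omega\|_{L^p(\mu_\omega)}$, $p<\infty$, is bounded in $\omega$, and all correlations of orders two and three at distinct times vanish.
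\end{example}

The last example is a skew product of the type studied by Galatolo, Rousseau and Saussol \cite{GRS}, who found that such maps can have abnormally long hitting times. We only add the estimate for higher orders.

\begin{example}\label{torus}
For every $\beta\in\N$ there is an area-preserving map of $\R^2/\Z^2$ that satisfies (APER) and is mixing of all orders in $C^{13\beta+2}$ with speed $n^{-\beta}$, but for which the hitting time law of Theorem~\ref{plt} fails at every $x^*$.
\end{example}

\part{Proofs}

\section{Proof of the CLT}\label{cltproof}

We first work on an arbitrary probability space, with expectation $E$ and norms $\|\cdot\|_p$. Given real random variables $Y_1,\dots,Y_K$, put $s_j=\sum_iY_i^j$. Let $e_m$ be the sum of $Y_{i_1}\cdots Y_{i_m}$ over ordered tuples of distinct indices. Newton's formula reads
\begin{equation}\label{newton}
e_m=\sum_\pi\prod_{P\in\pi}(-1)^{|P|-1}(|P|-1)!\,s_{|P|},
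\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$.

\begin{lemma}\label{khin}
Let $m\ge2$ be even, $Y_i\in L^m$ and $\delta_i\ge0$. If $|EY_{i_1}\cdots Y_{i_m}|\le\delta_{i_1}\cdots\delta_{i_m}$ for distinct indices, then
\[
\Big\|\sum_iY_i\Big\|_m\ll_m\Big\|\sum_iY_i^2\Big\|_{m/2}^{1/2}+\sum_i\delta_i .
\]
\end{lemma}
\begin{proof}
Since $|s_j|\le s_2^{j/2}$ for $j\ge2$, formula \eqref{newton} gives $|e_m-s_1^m|\ll_m\sum_{j=2}^m|s_1|^{m-j}s_2^{j/2}$. By Young's inequality, $s_1^m\le2e_m+O_m(s_2^{m/2})$. Take expectations and use $|Ee_m|\le(\sum_i\delta_i)^m$.
\end{proof}

For the next two lemmas, fix an even $p\ge2$, a summable speed $\psi$, weights $w_k\ge1$, and variables $X_0,\dots,X_{N-1}$ such that
\begin{equation}\label{hyp}
\|X_k\|_{2p}\le1,\qquad |EX_{k_1}\cdots X_{k_{2p}}|\le\psi(g(\bk))^p\quad\text{whenever }g(\bk)\ge\max_jw_{k_j}.
\end{equation}
For $A\subset\{0,\dots,N-1\}$ put
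\[
S(A)=\sum_{k\in A}X_k,\qquad w(A)=\sum_{k\in A}w_k,\qquad \Lambda=\max_{A\ne\emptyset}\frac{\|S(A)\|_{2p}^2}{w(A)}<\infty .
\]
Implied constants in these lemmas depend only on $p$ and $\psi$. Since $\psi$ is monotone and summable, $n\psi(n)\to0$, and $\Psi_l=\sum_{j\ge l}2^j\psi(2^j)$ is finite and tends to $0$. Finally, let $\phi_l(a)=\min(1,(2-2^{-l}|a|)_+)$.

\begin{lemma}[Quadratic variation]\label{qv}
Let $I_1,I_2,\dots$ be disjoint intervals of at most $L$ integers each, and suppose that $w_k\le H$ on $A$. For every integer $l\ge0$,
\[
\Big\|\sum_b\sum_{k,k'\in A\cap I_b}\big(1-\phi_l(k-k')\big)X_kX_{k'}\Big\|_p\ll\Lambda\sqrt{w(A)LH}+|A|\Psi_l+\sum_{k\in A,\ w_k>2^l}w_k .
\]
\end{lemma}
\begin{proof}
(i) Fix $s\in\{0,\dots,2^l-1\}$. The cells of level $j$ are $Q_{j,i}=\{k:\lfloor(k+s)/2^j\rfloor=i\}$. Let $\chi_j(k,k')$ be $1$ if the level $j$ cells of $k$ and $k'$ are equal or adjacent, and $0$ otherwise. The average of $\chi_l(k,k')$ over $s$ is $\phi_l(k-k')$. So it suffices to prove the estimate with $1-\phi_l$ replaced by
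\[
1-\chi_l=\sum_{j\ge l}(\chi_{j+1}-\chi_j).
\]
The function $\chi_{j+1}-\chi_j$ is the indicator of a symmetric union of squares $Q_{j,i}\times Q_{j,i'}$ with $|i-i'|\in\{2,3\}$. An interval meeting both cells of such a square contains a cell between them. Hence at most one $I_b$ does so, and none does unless $2^j<L$.

(ii) At level $j$, discard the pairs with $\max(w_k,w_{k'})>2^j$. Each $k$ has at most $4\cdot2^j$ partners at this level. Over all levels, the number of discarded pairs is therefore at most $16\sum_{k\in A,\,w_k>2^l}w_k$. Each has $\|X_kX_{k'}\|_p\le1$, which accounts for the last term.

(iii) What remains at level $j$ is $2\sum S(U)S(U')$, with one term for each square with $i<i'$ whose cells both meet some $I_b$. Here $U=\{k\in A\cap I_b\cap Q_{j,i}:w_k\le2^j\}$, and $U'$ is defined likewise from $i'$. Divide the squares into ten classes according to $i'-i$ and $i\bmod5$. Within one class, all the cells are distinct and non-adjacent. For $p$ distinct squares of a class, \eqref{hyp} thus gives
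\[
\Big|E\prod S(U)S(U')\Big|\le\prod|U||U'|\psi(2^j).
\]
Apply Lemma~\ref{khin} with $m=p$ to the products $S(U)S(U')$ of one class. With the inequalities of Minkowski and Cauchy--Schwarz, this yields
\begin{align*}
\Big\|\sum S(U)S(U')\Big\|_p&\ll\Big(\sum\|S(U)\|_{2p}^2\|S(U')\|_{2p}^2\Big)^{1/2}+\psi(2^j)\sum|U||U'|\\
&\le\Lambda\sqrt{w(A)2^jH}+|A|2^j\psi(2^j).
\end{align*}
Now sum over the classes and over $j\ge l$ with $2^j<L$.
\end{proof}

\begin{lemma}[Moment bound]\label{mom}
Suppose that either (a) $w_k=1$ for all $k$, or (b) $\psi(n)=n^{-\beta}$ with $1<\beta\le2$. Then $\Lambda\ll1$.
\end{lemma}
\begin{proof}
Fix $A\neq\emptyset$ and $\delta\in(0,1)$, and write $V=w(A)$. At most $\sqrt{V/\delta}$ elements of $A$ have $w_k>\sqrt{\delta V}$. They contribute at most $\sqrt{V/\delta}$ to $\|S(A)\|_{2p}$.

Split the other elements into $O(1)$ classes $A'$, on each of which $H_0\le w_k\le H$, where $1\le H_0\le H\le\sqrt{\delta V}$. In case (a), use one class with $H_0=H=1$. In case (b), cut at the powers of $V^{1-1/\beta}$, so that $H\le H_0V^{1-1/\beta}$.

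Fix a nonempty class and put $L=\lceil\delta V/H\rceil$. Then $H\le L\le2\delta V/H$. We claim that
\begin{equation}\label{err}
|A'|^2\psi(L)\ll\delta^{-2}V .
\end{equation}
In case (a) this follows from $\psi(L)\ll1/L$. In case (b) it follows from $|A'|\le V/H_0$ and $\psi(L)\le\delta^{-2}H_0^\beta/V$.

Cut $\Z$ into consecutive intervals $I_b$ of length $L$, and put $Y_b=S(A'\cap I_b)$. Let $b$ run over one parity. These intervals are more than $L\ge H$ apart. So Lemma~\ref{khin} applies with $m=2p$ and $\delta_b=|A'\cap I_b|\psi(L)^{1/2}$, and gives
\[
\Big\|\sum_bY_b\Big\|_{2p}^2\ll\Big\|\sum_bY_b^2\Big\|_p+|A'|^2\psi(L).
\]
On $\Z$, the function $\phi_0$ is the indicator of $\{-1,0,1\}$. Hence Lemma~\ref{qv} with $l=0$ gives $\|\sum_bY_b^2\|_p\ll V+\sqrt\delta\Lambda V$. Use \eqref{err}, add up the parities and the classes, and maximise over $A$. We obtain $\Lambda\le C(\delta^{-2}+\sqrt\delta\Lambda)$, with $C$ independent of $\delta$ and $N$. Choose $\delta$ with $C\sqrt\delta\le1/2$.
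\end{proof}

\begin{proposition}\label{abs}
Let $(X_k)_{k\ge0}$ be centred and bounded in every $L^p$, $p<\infty$. Suppose that $|EX_{k_1}\cdots X_{k_m}|\ll_m\psi(g(\bk))^{m/2}$ for all $m\ge2$, with a summable speed $\psi$. Suppose also that, for each $a\ge0$, the averages $N^{-1}\sum_{k<N}X_kX_{k+a}$ converge almost surely to a constant $c(a)$. Then, for every step function $u$ on $[0,1]$,
\[
Z_N=\frac1{\sqrt N}\sum_{k<N}u(k/N)X_k\Rightarrow\mathcal N(0,\tau),\qquad\tau=\sum_{a\in\Z}c(|a|)\int_0^1u^2,
\]
with convergence of all moments.
\end{proposition}
\begin{proof}
By uniform integrability, the averages converge in every $L^p$. In particular $|c(a)|\ll\psi(a)$ for $a\ge1$. For each even $p$, the variables $u(k/N)X_k$ satisfy \eqref{hyp} with $w_k=1$, after division by a constant independent of $N$. By Lemma~\ref{mom}, $(Z_N)$ is bounded in every $L^p$.

For $K\ge2$ and $1\le b\le K$, put
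\[
J_b=\Big[\frac{b-1}K,\frac bK-\frac1{K^2}\Big),\qquad Y_b=\frac1{\sqrt N}\sum_{k/N\in J_b}u(k/N)X_k .
\]
Form $s_j$ and $e_m$ from these $Y_b$. Call a variable \emph{negligible} if $\lim_K\limsup_N$ of its $L^p$ norm is zero for every $p<\infty$. For $N\ge K^2$, Lemma~\ref{mom} gives $\|Z_N-s_1\|_p\ll K^{-1/2}$ and $\|s_j\|_p\ll K^{1-j/2}$. Thus $Z_N-s_1$ and $s_3,s_4,\dots$ are negligible.

By Lemma~\ref{qv} and the convergence of the averages, for each $l$,
\[
\limsup_N\Big\|s_2-\sum_{a\in\Z}\phi_l(a)c(|a|)\sum_b\int_{J_b}u^2\Big\|_p\ll K^{-1/2}+\Psi_l .
\]
Letting $l\to\infty$ shows that $s_2-\tau$ is negligible. In particular $\tau\ge0$. By \eqref{newton} and H\"older's inequality, $e_m-H_m(Z_N)$ is negligible, where
\[
H_m(z)=\sum_{0\le j\le m/2}\frac{(-\tau)^j\,m!}{2^jj!(m-2j)!}z^{m-2j}.
\]
On the other hand, $Ee_1=0$. For $m\ge2$ and fixed $K$,
\[
|Ee_m|\ll_m\big(N\psi(\lceil N/K^2\rceil)\big)^{m/2}\to0 .
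\]
Hence $EH_m(Z_N)\to0$ for all $m\ge1$. The $H_m$ are the monic Hermite polynomials of variance $\tau$, and have mean zero under $\mathcal N(0,\tau)$. By induction on $m$, the moments of $Z_N$ converge to those of $\mathcal N(0,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Given $\epsilon>0$, choose numbers $a_m$ with $\P(C_m+\|f_\omega\|_{L^m(\mu_\omega)}>a_m)<2^{-m}\epsilon$. Let $G$ be the set on which none of these events occurs, so that $\P(G)>1-\epsilon$. Put $X_k^G=\one_G(\sigma^k\omega)X_k$.

By (M$_\psi$), (E) and Birkhoff's theorem, Proposition~\ref{abs} applies to $(X_k^G)$ under $\mu_\omega$, for a.e.\ $\omega$. The constants are $c^G(a)=\E(\one_G\cdot\one_G\circ\sigma^a\cdot c_a)$. By (V), $\sum_ac^G(|a|)\to\Sigma^2$ as $\epsilon\to0$. For the discarded times,
\[
\frac1N\int\Big(\sum_{k<N}u(k/N)(X_k-X_k^G)\Big)^2\d\mu_\omega\le\frac{2\|u\|_\infty^2}N\sum_{k<N}(\one_{G^c}\Gamma)(\sigma^k\omega)\to2\|u\|_\infty^2\E(\one_{G^c}\Gamma)
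\]
for a.e.\ $\omega$. This limit tends to $0$ with $\epsilon$.

Let $\epsilon\to0$ along a sequence. For a.e.\ $\omega$ and every step function $u$, it follows that $N^{-1/2}\sum_{k<N}u(k/N)X_k\Rightarrow\mathcal N(0,\Sigma^2\int u^2)$, with convergence of second moments. Single summands are negligible in $L^2$, because $c_0(\sigma^k\omega)=o(k)$. The Cram\'er--Wold device finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wip}]
It remains to prove tightness. In case (a) put $w=1$. In case (b) we may assume $\beta\le2$. Lemma~\ref{mom}, with $p=2$ and $w_k=w(\sigma^k\omega)$, gives $\int S(I)^4\d\mu_\omega\ll w(I)^2$ for all intervals $I$. By \cite[Theorem 12.2]{Bi}, such a bound implies
\[
\mu_\omega\Big(\max_{I'\subset I}|S(I')|\ge t\Big)\ll t^{-4}w(I)^2,
\]
where $I'$ runs over subintervals. Cut $[0,N)$ into $K$ intervals $I_b$ of lengths $N/K+O(1)$. By Birkhoff's theorem, $w(I_b)/N\to\E(w)/K$. So, for every $\eta>0$,
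\[
\limsup_N\mu_\omega\Big(\max_b\max_{I'\subset I_b}|S(I')|\ge\eta\sqrt N\Big)\ll\frac{\E(w)^2}{\eta^4K}.
\]
This tends to $0$ as $K\to\infty$, which gives tightness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Normalise so that $\|f_\omega\|_\B+\|f_\omega\|_\infty\le1$. Put $n=\max_jN^*_{m,m}(\sigma^{k_j}\omega)$. The integral in (M$_\psi$) has modulus at most $g^{-m}$ if $g\ge n$, and at most $1\le n^mg^{-m}$ otherwise. So (M$_\psi$) holds with $\psi(g)=g^{-2}$ and $C_m=(N^*_{m,m})^m$.

In (a), $\Gamma$ is at most the threshold of order two plus a constant, so (V) holds. In (b), apply Theorem~\ref{wip}(b) with $w$ equal to the threshold of order four.
\end{proof}

\section{Proof of the PLT}\label{pltproof}

Increasing $\kappa$ if necessary, we take it to be an integer. Let $\cM$ be the Hardy--Littlewood maximal operator for $\vol$. We use Lebesgue's differentiation theorem and the classical bounds \cite[Chapter I]{St}
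\begin{equation}\label{hl}
\vol(\cM h>t)\ll\frac1t\int|h|\d\vol,\qquad\int\cM h\d\vol\ll1+\int|h|\log^+|h|\d\vol .
\end{equation}
The quantities of which we take suprema or almost everywhere limits in $r$ are left-continuous in $r$, so these operations preserve measurability.

For $m\ge1$, put $\epsilon_m=1/(4m+24)$ and
\[
R_{r,a}=B_r\cap(T_\omega^a)^{-1}B_r,\qquad\Theta_m(r,\omega)=r^{-d}\sum_{1\le a\le r^{-\epsilon_m}}a^m\mu_\omega(R_{r,a}).
\]

\begin{lemma}[Short returns]\label{short}
For $\nu$-a.e.\ $(x^*,\omega)$ and every $m$, we have $\Theta_m(r,\omega)\to0$ as $r\to0$. Under (LIP), $|\log r|^4\Theta_m(r,\omega)\to0$.
\end{lemma}
\begin{proof}
Fix a typical $\omega$. Put $b=m+6$, $\delta=\delta_a=a^{-4b}$, and
\[
E_a=\{x:d(x,T_\omega^ax)<2\delta,\ \mu_\omega(B_{2\delta}(x))\le\delta^{1/2}\}.
\]
Let $z$ run over a maximal $\delta$-separated subset of $E_a$. There are $O(\delta^{-d})$ such points, and the balls $B_{4\delta}(z)$ have bounded overlap. The sets $B_\delta(z)\cap(T_\omega^a)^{-1}B_{3\delta}(z)$ cover $E_a$. Apply mixing of order two to bump functions of norm $O(\delta^{-\kappa})$. For $\beta$ large and $a\ge N^*_{2,\beta}(\omega)$, we get
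\[
\mu_\omega(E_a)\le\sum_z\mu_\omega(B_{2\delta}(z))\,\mu_{\sigma^a\omega}(B_{4\delta}(z))+O(\delta^{-d-2\kappa}a^{-\beta})\ll a^{-2b}.
\]

By \eqref{hl} and the Borel--Cantelli lemma, $\mu_\omega$-a.e.\ $x^*$ satisfies, for all large $a$,
\[
x^*\notin E_a,\qquad\cM(\one_{E_a}\rho_\omega)(x^*)\le a^{-b},\qquad\mu_\omega(B_{3\delta}(x^*))\le\delta^{1/2}.
\]
The last inequality holds because $\cM\rho_\omega(x^*)<\infty$. If also $a\le r^{-\epsilon_m}$, then $r\le\delta$, and so $R_{r,a}\subset E_a\cap B_r$. Hence, for large $a$, the $a$th term of $\Theta_m$ is $O(a^{-6})$, uniformly in $r$.

For fixed $a$, (APER) provides $i\in\N$ with $d(x^*,T_\omega^ax^*)>1/i$. For small $r$, the set $R_{r,a}$ lies in $F=\{x:d(x,T_\omega^ax)<1/i\}$, which does not contain $x^*$. We may assume that $x^*$ is a Lebesgue point of the countably many functions $\one_F\rho_\omega$. Then the $a$th term tends to $0$. Dominated convergence gives $\Theta_m\to0$.

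Now let $K\ge2$ be a common Lipschitz constant. The properties of $x^*$ above give $c>0$ with $d(x^*,T_\omega^ax^*)\ge ca^{-4b}$ for all $a\ge1$. If $R_{r,a}\ne\emptyset$, this distance is at most $2K^ar$. For small $r$ this forces $a\gg|\log r|$. Therefore $\Theta_m\ll|\log r|^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plt}]
It suffices to show that the numbers of visits with $n\mu(B_r)$ in disjoint bounded intervals $J_i\subset(0,\infty)$ converge jointly to independent Poisson variables of means $|J_i|$.

(i) \emph{Good fibres.} Write $v_r=\vol(B_r)$, $\varrho(\omega)=\rho_\omega(x^*)$ and $\bar\varrho=\E\varrho$. By (LOG), \eqref{hl} and Fubini's theorem, $\mu$-a.e.\ $x^*$ has the following properties:
\begin{itemize}
\item $\omega\mapsto\cM\rho_\omega(x^*)$ is integrable, and $\bar\varrho>0$;
\item $\mu_\omega(B_r)/v_r\to\varrho(\omega)$ for a.e.\ $\omega$;
\item the limits in Lemma~\ref{short} hold a.e.\ on $\{\varrho>0\}$.
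\end{itemize}
Fix such an $x^*$. We have to treat a.e.\ $\omega$ with $\varrho(\omega)>0$. By dominated convergence, $\mu(B_r)\sim\bar\varrho v_r$.

By Egorov's theorem, $\{\varrho>0\}$ is, up to a null set, an increasing union of a sequence of sets $G$ with two properties. On $G$, the function $\varrho$ and each $N^*_{m,\beta}$ are bounded, and each of the limits above is uniform. Fix one such $G$, and put
\[
\lambda=\E(\one_G\varrho)/\bar\varrho,\qquad Y_n=\one_G(\sigma^n\omega)\,\one_{B_r}\circ T_\omega^n .
\]
Call $n$ a \emph{good visit} if $Y_n=1$. The estimates in (ii) and (iii) are uniform in $\omega$ outside a null set.

(ii) \emph{Separated visits.} Choose smooth functions $h^\pm$ of norm $O(r^{-2\kappa})$ with
\[
\one_{B_{r-r^2}}\le h^-\le\one_{B_r}\le h^+\le\one_{B_{r+r^2}}.
\]
Fix $m$ and $\epsilon>0$. Apply \eqref{mix} to $h^\pm$ with speed $n^{-\beta}$, where $\beta\epsilon>m(d+2\kappa)$. For small $r$, the number $r^{-\epsilon}$ exceeds $\sup_GN^*_{m,\beta}$. Since $v_{r\pm r^2}\sim v_r$, we obtain
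\begin{equation}\label{sep}
\int Y_{n_1}\cdots Y_{n_m}\d\mu_\omega=v_r^m\Big(\prod_{j=1}^m(\one_G\varrho)(\sigma^{n_j}\omega)+o(1)\Big),
\end{equation}
uniformly over tuples whose gaps all exceed $r^{-\epsilon}$.

(iii) \emph{Clusters.} Fix $t\in\N$, and let $N=t\lceil r^{-d}\rceil$ and $Z=\sum_{n=0}^NY_n$. Let $D_m$ be the largest distance not exceeding $r^{-\epsilon_m}$ between two good visits in $[0,N]$, or $0$ if there is none. By equivariance,
\[
\int D_m^m\d\mu_\omega\le\sum_{n=0}^N\sum_{1\le a\le r^{-\epsilon_m}}a^m\int Y_nY_{n+a}\d\mu_\omega\ll\sup_G\Theta_m(r,\cdot)\to0 .
\]
A good visit has at most $2D_m+1$ good visits of $[0,N]$ within distance $r^{-\epsilon_m}$. Choosing visits one at a time, we find at least $(Z-m(2D_m+1))_+^m$ ordered $m$-tuples of good visits with gaps exceeding $r^{-\epsilon_m}$. By \eqref{sep}, the expected number of these tuples is $O(1)$. Hence $\int Z^m\d\mu_\omega\ll1$ for every $m$ and all small $r$.

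Let $\cC=\{D_1\ge1\}$. The Cauchy--Schwarz inequality now gives, for every $m$,
\begin{equation}\label{clus}
\int Z^m\one_\cC\d\mu_\omega\ll\sup_G\Theta_1(r,\cdot)^{1/2}.
\end{equation}
This is $o(1)$ in general, and $O(|\log r|^{-2})$ under (LIP).

(iv) \emph{Hitting times.} Let $Z_i$ count the good visits with $n\mu(B_r)\in J_i$. Take $t$ so large that all these times lie in $[1,N]$. The product $\prod_iZ_i(Z_i-1)\cdots(Z_i-m_i+1)$ counts tuples of $m=\sum_im_i$ distinct good visits.

Put $\epsilon=\epsilon_1/2$. At most $Z^m\one_\cC$ of these tuples have a gap of size at most $r^{-\epsilon}$, so they are negligible by \eqref{clus}. To the other tuples we apply \eqref{sep}. The gap condition excludes only $O(N^{m-1}r^{-\epsilon})=o(v_r^{-m})$ tuples of integers. By Birkhoff's theorem for $\one_G\varrho$, the expectation of the product tends to $\prod_i(\lambda|J_i|)^{m_i}$ for a.e.\ $\omega$. So the $Z_i$ converge to independent Poisson variables of means $\lambda|J_i|$.

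(v) \emph{Return times.} Assume (LIP), and put
\[
\Delta_{r,t}(\omega)=r^{-d}\int Y_0Z^m\one_\cC\d\mu_\omega .
\]
Let $\hat Z$ and $\hat\cC$ be defined with $2t$ in place of $t$. Equivariance and \eqref{clus} give
\[
\sum_{n=0}^N\Delta_{r,t}(\sigma^n\omega)\le r^{-d}\int\hat Z^{m+1}\one_{\hat\cC}\d\mu_\omega\ll r^{-d}|\log r|^{-2}.
\]
Integrating in $\omega$, we get $\E\Delta_{r,t}\ll|\log r|^{-2}$. This is summable along $r=2^{-i}$. Hence $\Delta_{2^{-i},t}\to0$ almost surely, for all $m$ and $t$.

Let $\omega\in G$ be typical. Then $Y_0=\one_{B_r}$ and $\mu_\omega(B_r)\sim\varrho(\omega)v_r$. Repeat (iv) with the time $0$ added to every tuple. For small $r$, choose $s=2^{-i}$ with $s/2<r\le s$. Then $B_r\subset B_s$ and $r^{-\epsilon}\le s^{-\epsilon_1}$. So the tuples with a gap of size at most $r^{-\epsilon}$ contribute at most $s^d\Delta_{s,2^dt}(\omega)=o(v_r)$. By \eqref{sep} at order $m+1$, the others contribute
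\[
v_r\Big(\varrho(\omega)\prod_i(\lambda|J_i|)^{m_i}+o(1)\Big).
\]
Thus the conclusion of (iv) also holds under $\mu_\omega(\,\cdot\mid B_r)$.

(vi) \emph{The other visits.} Apply Birkhoff's theorem to $\one_{G^c}(\omega)\sup_{s<r_0}\mu_\omega(B_s)/v_s$. Then let $r_0\to0$ along a sequence, using dominated convergence. For a.e.\ $\omega$ and all $t>0$, this gives
\[
\limsup_{r\to0}\sum_{1\le n\le t/\mu(B_r)}\one_{G^c}(\sigma^n\omega)\,\mu_{\sigma^n\omega}(B_{r+r^2})\le t(1-\lambda).
\]
So, under $\mu_\omega$, the expected number of visits up to time $t/\mu(B_r)$ that are not good is at most $t(1-\lambda)+o(1)$.

The same bound holds under $\mu_\omega(\,\cdot\mid B_r)$ for typical $\omega\in G$. Indeed, the times $n\le r^{-\epsilon_1}$ contribute $o(1)$ by Lemma~\ref{short}. For larger $n$ we use mixing of order two, whose threshold is evaluated at $\omega$ only. It gives
\[
\mu_\omega(R_{r,n})\le\mu_\omega(B_{r+r^2})\,\mu_{\sigma^n\omega}(B_{r+r^2})+O(r^{3d}).
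\]
As $G$ increases to $\{\varrho>0\}$, we have $\lambda\to1$, and both assertions follow.
\end{proof}

\section{Sufficient conditions}\label{condsec}

\subsection{Ergodicity}
Call a bounded function $h$ on $M\times\Omega$ \emph{mixing} if the covariance of $h$ and $h\circ\cS^n$ under $\mu_\omega$ tends to $0$ for a.e.\ $\omega$.

\begin{lemma}\label{erg}
Each of the following implies (E).
\begin{itemize}
\item[(a)] The mixing functions of $x$ alone span a dense subspace of $L^2(\mu)$.
\item[(b)] The system is quenched mixing of order two in a Banach algebra $\B$, we have $\|h\circ T_\omega\|_\B\le K\|h\|_\B$ for a constant $K$, and $\sup_\omega(\|f_\omega\|_\B+\|f_\omega\|_\infty)<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h$ be mixing, $\bar h(\omega)=\int h\d\mu_\omega$, and $u\in L^\infty(\P)$. By dominated convergence, the autocorrelations of $u(h-\bar h)$ under $\nu$ tend to $0$. So its ergodic averages tend to $0$ in $L^2(\nu)$. Since $\sigma$ is ergodic, the averages of $uh$ tend to a constant.

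In case (a), these products span a dense subspace of $L^2(\nu)$. In case (b), every monomial $h$ in the $X_k$ has uniformly bounded fibre norms in $\B$, and hence is mixing. The products $uh$ then span a dense subspace of the $L^2$ space of the sequence in (E).
\end{proof}

\subsection{Spectral decay}
Let $L_\omega^n:L^1(\mu_\omega)\to L^1(\mu_{\sigma^n\omega})$ be the transfer operator of $T_\omega^n$. The following hypotheses are modelled on \cite[Section 9.2]{Au}, but the speed is arbitrary.

\begin{lemma}\label{spec}
Let each $f_\omega$ be bounded and centred. Suppose there are subspaces of $L^1(\mu_\omega)$ with norms $\|\cdot\|_\omega$, and a function $C:\Omega\to[1,\infty)$, such that $\|1\|_\omega\le C(\omega)$ and
\[
\Big|\int h\d\mu_\omega\Big|+\|f_\omega h\|_\omega\le C(\omega)\|h\|_\omega,\qquad\Big\|L_\omega^nh-\int h\d\mu_\omega\Big\|_{\sigma^n\omega}\le C(\omega)\psi(n)\|h\|_\omega .
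\]
Then (M$_\psi$) holds.
\end{lemma}
\begin{proof}
We may assume $\psi\le1$. Omitting the fibres, the integral in (M$_\psi$) equals
\[
\int fL^{k_m-k_{m-1}}\big(f\cdots L^{k_2-k_1}(f)\big).
\]
Write each of the $m-1$ operators as $\Pi+R$, where $\Pi h=(\int h)1$. Since $f$ is centred, a term vanishes if it begins with $\Pi$, ends with $\Pi$, or has two consecutive factors $\Pi$. Every other term has at least $m/2$ factors $R$. So we can take $C_m=2C^3$.
\end{proof}

\section{Proofs for examples}\label{exproof}

Let $1=L_0<L_1<\cdots$, with each term dividing the next. The odometer $\sigma\omega=\omega+1$ on $\Omega=\varprojlim\Z/L_j\Z$ is ergodic for Haar measure. Given $\omega$, a \emph{block of level $j$} is an interval $[k,k+L_j)\subset\Z$ with $k+\omega\equiv0\pmod{L_j}$.

In Examples~\ref{gauss} and~\ref{menshov}, we take $M=\R^{\{0,1,\dots\}}$ with the shift, and $f(x)=x_0$. It is then enough to describe the law $\mu_\omega$ of $(X_k)_{k\ge0}$.

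\subsection{Proof of Example~\ref{circle}}

(i) \emph{Construction.} Choose $\beta\in\N$ with $\psi(n)\ge n^{-\beta}$ infinitely often, and an even $q>\max(2m_0,4\beta+4)$. Starting from $L_0=1$, choose a large $n_j$ and a multiple $\ell_j$ of $L_{j-1}$ with
\[
\psi(n_j)\ge n_j^{-\beta},\qquad(q+1)\ell_j\le n_j\le2(q+1)\ell_j,\qquad\ell_j\ge2L_{j-1}^4 .
\]
Put $L_j=q\ell_j$. A block of level $j$ consists of $q$ \emph{pieces} of length $\ell_j$.

We define laws $P_j$ on $\{\pm1\}^{L_j}$, with $P_0$ uniform. Let $Q_j=P_{j-1}^{\otimes L_j/L_{j-1}}$, and let $Z_i$ be the sum over the $i$th piece divided by $\sqrt{\ell_j}$. Set
\[
\d P_j=\Big(1+\prod_{i=1}^q\sin Z_i\Big)\d Q_j .
\]
By induction, $P_j$ is a probability measure invariant under a global change of sign. It agrees with $Q_j$ on any $q-1$ pieces.

Fix $\omega$. Let $\lambda^j$ be the law of $\xi\in\{\pm1\}^\Z$ under which the level $j$ blocks are independent with law $P_j$. Then:

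$(*)$ Coordinates that meet fewer than $q$ pieces of level $j$ have the same joint law under $\lambda^j$ and $\lambda^{j-1}$.

So $\lambda^j$ converges weakly to a law $\lambda=\lambda_\omega$, and the shift sends $\lambda_\omega$ to $\lambda_{\sigma\omega}$. By $(*)$, the $\xi_k$ are pairwise independent and uniform.

Take an integer $b\ge e^{2(q+1)}$. Let $\mu_\omega$ be the image of $\lambda_\omega$ under $\pi(\xi)=\sum_{k\ge0}(\xi_k+1)b^{-k-1}$. The images of $\{\xi_0=1\}$ and $\{\xi_0=-1\}$ are disjoint compact sets. Hence there is a smooth $f$ with $f\circ\pi=\xi_0$, and $\int S_N^2\d\mu_\omega=N$.

(ii) \emph{Comparing levels.} If $|F|\le1$ and $F$ depends on $n$ coordinates, then
\begin{equation}\label{level}
|\lambda^j(F)-\lambda^{j-1}(F)|\le n^{q+1}\ell_j^{-q/4}.
\end{equation}
To see this, replace $Q_j$ by $P_j$ in the at most $n$ relevant blocks, one at a time. Each step adds the expectation of $F\prod_i\sin Z_i$, where the current block has law $Q_j$. Condition on the other blocks, and on the level $j-1$ blocks that contain one of the $n$ coordinates. Then $F$ is constant, and $Z_i=z_i+Z_i'$ with independent symmetric $Z_i'$. The constants $z_i$ satisfy $|z_i|\le nL_{j-1}\ell_j^{-1/2}\le n\ell_j^{-1/4}$. Since $|E\sin(z_i+Z_i')|\le|z_i|$, we obtain \eqref{level}.

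Let $h_1,\dots,h_m$ have Lipschitz norm at most one, and let $F=\prod_ih_i\circ T^{k_i}\circ\pi$. Define $F_s$ by keeping only the first $s$ digits in the argument of each $h_i$. Then $|F-F_s|\le mb^{-s}$, and $F_s$ depends only on the windows $[k_i,k_i+s)$. Apply \eqref{level} to $F_{s+1}-F_s$, and sum over $s$ and over the levels. This gives
\begin{equation}\label{level2}
|\lambda(F)-\lambda^{j-1}(F)|\ll_m\ell_j^{-q/4}.
\end{equation}

(iii) \emph{Mixing.} Let $g=g(\bk)>q$ and $s=\lfloor g/(q+1)\rfloor$, so that $b^{-s}\le be^{-2g}$. Let $j\ge1$ be minimal with $\ell_j>s$. Then $L_{j-1}\le qs\le g-s$, so the $m$ windows are independent under $\lambda^{j-1}$. Also $g<(q+1)\ell_j\le n_j$, and hence
\[
\ell_j^{-q/4}\ll n_j^{-\beta-1}\le\psi(g)/g .
\]
Apply \eqref{level2} to $F$ and to each of its factors. The left side of \eqref{mix} is then $O_m(e^{-2g}+\psi(g)/g)$.

If $m\le m_0$, the windows meet at most $2m<q$ pieces of each level $j'\ge j$. By $(*)$ they are independent under $\lambda$, so the term $\psi(g)/g$ is absent. If all $h_i$ lie in the span of $1$ and $f$, then $F$ depends only on the $\xi_{k_i}$, so the term $e^{-2g}$ is absent. In each case a constant threshold absorbs the implied constant. Lemma~\ref{erg} gives (E).

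(iv) \emph{Failure of the CLT.} Under $Q_j$, the $Z_i$ are independent and have variance one. Each is a sum of independent centred terms bounded by $\ell_j^{-1/4}$, so it is asymptotically standard normal. For a standard normal $Z$, we have $Ee^{\mathrm itZ}\sin Z=\mathrm ie^{-(t^2+1)/2}\sinh t$. Thus the characteristic function of $Z_1+\dots+Z_q$ under $P_j$ tends to
\begin{equation}\label{cf}
e^{-qt^2/2}\big(1+\mathrm i^qe^{-q/2}\sinh^qt\big).
\end{equation}

Suppose that $S_N/\sqrt N\Rightarrow\mathcal N(0,v)$. Let $[a_j,a_j+L_j)$ be the level $j$ block with $0\le a_j<L_j$. By $(*)$, it has law $P_j$ under $\lambda$ and is independent of $S_{a_j}$. Pass to a subsequence on which $a_j/\ell_j$ converges. Dividing the characteristic function of $S_{a_j+L_j}/\sqrt{\ell_j}$ by that of $S_{a_j}/\sqrt{\ell_j}$, we find that \eqref{cf} equals $e^{-vqt^2/2}$. The terms of order $t^2$ force $v=1$, and this is a contradiction.\qed

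\subsection{Proof of Example~\ref{gauss}}

Use the odometer with $L_j=2^j$. Put $\eta_j=2^j(\psi(2^j)-\psi(2^{j+1}))$. Since $\sum_j2^j\psi(2^j)\le2\sum_j\eta_j$, the last series diverges. So there are $\theta_j\in[0,\frac12]$ with $|\theta_{j+1}-\theta_j|\le\eta_j$ that take both values $0$ and $\frac12$ infinitely often.

For a block $I$ of level $j\ge1$, let $h_I$ be its Haar function. It equals $2^{-j/2}$ on the left half of $I$, $-2^{-j/2}$ on the right half, and $0$ elsewhere. Let $\hat I$ be the smallest block containing $I$ whose level $j'$ has $\theta_{j'}=0$. With independent uniform signs $\xi_I$ and standard normal variables $\zeta_I$, set
\[
\lambda_I=1+\theta_j\xi_{\hat I},\qquad X_k=\sum_I\sqrt{\lambda_I}\,\zeta_Ih_I(k).
\]

Let $k\ne k'$. For a.e.\ $\omega$, they lie in a common block $I_i$ of level $i$ exactly for $i\ge j$, where $2^j>|k-k'|$. Given the signs, the process is Gaussian, and the covariance of $X_k$ and $X_{k'}$ is
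\[
-2^{-j}\lambda_{I_j}+\sum_{i>j}2^{-i}\lambda_{I_i}=\sum_{i\ge j}2^{-i}(\lambda_{I_{i+1}}-\lambda_{I_i}).
\]
Either $\hat I_i=\hat I_{i+1}$ or $\theta_i=0$, so $|\lambda_{I_{i+1}}-\lambda_{I_i}|\le\eta_i$. The covariance therefore has modulus at most $\psi(2^j)\le\psi(|k-k'|)$. Wick's formula gives (M$_\psi$) with constant $C_m$. Averaging over the signs shows that the $X_k$ are orthonormal.

If $\theta_j=0$, deleting the terms of level above $j$ makes the level $j$ blocks independent. It changes each $X_k$ by $O(2^{-j/2})$ in $L^2$. So bounded Lipschitz functions of finitely many coordinates are mixing, and Lemma~\ref{erg}(a) gives (E).

Given the signs, $S_N/\sqrt N$ is normal with variance $V=\sum_Ia_I\lambda_I$, where $a_I=\langle\one_{[0,N)},h_I\rangle^2/N$. We have $\sum_Ia_I=EV=1$, so $V\le3/2$. Take $j$ with $\theta_j=\frac12$, and let $N$ be the midpoint of the first level $j$ block $I\subset[0,\infty)$. Then $a_I\ge1/6$, and so $\operatorname{Var}V\ge1/144$. Along these $N$, the variables $S_N/\sqrt N$ have bounded moments, variance $1$, and fourth moment at least $3+1/48$. They cannot have a normal limit.\qed

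\subsection{Proof of Example~\ref{menshov}}

For $D\ge4$ and $1\le i\le D$, define $v_i\in\R^{D^2}$ by $v_i(k)=(i-\lceil k/D\rceil+\frac12)^{-1}$. By Hilbert's inequality, the matrix $((i-i'+\frac12)^{-1})$ has norm at most $\pi$. So $A=(10D)^{-1}\sum_iv_iv_i^{\top}$ has norm at most $\pi^2/10<1$.

Let $P_D$ be the following law. With probability $1/10$, take $\pm v_i$, with uniform sign and uniform $i$. Otherwise take a centred Gaussian vector with covariance $\frac{10}9(\mathrm{Id}-A)$. The law is symmetric, and its coordinates are orthonormal, with moments bounded independently of $D$. Since $\sum_{k\le iD}v_i(k)\ge D\log i$, with probability at least $1/20$ some partial sum has modulus at least $D\log(D/2)$.

Put $D_j=2^{2^j}$ for $j\ge1$. Let $\omega$ be a stationary renewal partition of $\Z$ in which the length $D_j^2$ has probability proportional to $2^{-j}D_j^{-2}$. The mean length is finite, and the shift $\sigma$ is ergodic. Fill the intervals independently according to the laws $P_{D_j}$.

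Correlations of orders two and three vanish, so (V) holds. Lemma~\ref{erg}(a) gives (E). A correlation of any order vanishes when $g(\bk)$ is at least the length of the interval containing $k_1$. Hence (M$_\psi$) holds for every speed.

The index of the first interval of length $D_j^2$ to the right of $0$ has mean $O(2^jD_j^2)$. By Markov's inequality, the Borel--Cantelli lemma and the strong law, this interval almost surely ends at a time $N_j\ll_\omega j^22^jD_j^2$. With $\mu_\omega$-probability at least $1/20$, we then have $\|W_{N_j}\|_\infty\gg_\omega2^{j/2}/j$. So $(W_N)$ is not tight.\qed

\subsection{Proof of Example~\ref{torus}}

Choose $\alpha$ whose continued fraction denominators satisfy $q_i^6\le q_{i+1}\ll q_i^6$. Then $\operatorname{dist}(l\alpha,\Z)\gg|l|^{-6}$ for $l\ne0$. Let $T(x,y)=(2x,y+\alpha\xi(x))$, where $\xi(x)$ is the first binary digit of $x$. This map preserves area and satisfies (APER).

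Let $\kappa=13\beta+2$, $\|h_j\|_{C^\kappa}\le1$ and $K=g^{1/13}$. Truncate the Fourier series of each $h_j$ in $y$ to the frequencies $|l_j|\le K$. Replace each coefficient by a function of the first $\lfloor g/2\rfloor$ digits of $x$. The total error is $O_m(K^{1-\kappa}+K2^{-g/2})$.

The term with all $l_j=0$ factorises by independence of the digits. For any other term, take the largest $j$ with $l_j\ne0$. If $j=1$, the integral in $y$ vanishes. Otherwise, at least $g/2$ digits between the times $k_{j-1}$ and $k_j$ enter only through the character of frequency $l_j$. They contribute a factor of modulus at most $|\cos\pi l_j\alpha|^{g/2}\le\exp(-cg^{1/13})$, for some $c>0$. There are $O_m(K^m)$ terms, so the left side of \eqref{mix} is $o(g^{-\beta})$.

Finally, let $q=q_i$ and $r=q^{-2}$. For $n\le q^5$, the second coordinate of $T^n(x,y)$ stays within $q^{-2}$ of $y+q^{-1}\Z$. So the probability of hitting $B_r$ by time $q^5$ is at most $4/q$. But $q^5\mu(B_r)=\pi q\to\infty$, so the rescaled hitting times are not tight.\qed

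\end{document}
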